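\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sph{\mathbb{S}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\WP{\mathrm{WP}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\supp{\operatorname{supp}}
\newcommand\core{\mathcal{C}^\infty_{0,\mathrm{orb}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title[Weil-Petersson Hodge Laplacian]{The Weil-Petersson Hodge Laplacian: \\ essential self-adjointness and \\ a Weyl law with logarithmic remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

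\begin{abstract}
We consider the Hodge Laplacian of the Weil-Petersson metric on the Riemann moduli space, for any genus, any number of punctures and any form degree. We first show that this operator is essentially self-adjoint, with discrete spectrum. We then prove the Weyl law with remainder $\cO(\lambda^{(n-1)/2}/\log\lambda)$, where $n$ is the real dimension. This is the bound that B\'erard obtained for closed manifolds of negative curvature. Finally we show that, on functions, the remainder is not $o(\lambda^{n/2-2/3})$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cM=\cM_{\gamma,p}$ be the moduli space of Riemann surfaces of genus $\gamma$ with $p$ punctures, and suppose that its real dimension $n=6\gamma-6+2p$ is positive. The Weil-Petersson metric $g_{\WP}$ on $\cM$ is incomplete and has finite volume. It degenerates to crossing cusp edges along the divisors of the Deligne-Mumford compactification $\overline{\cM}$. Ji, Mazzeo, M\"uller and Vasy \cite{JMMV} proved that the scalar Laplacian on $\cM_{\gamma,0}$ is essentially self-adjoint, has discrete spectrum, and obeys the Weyl law with remainder $o(\lambda^{n/2})$. We extend all three statements to differential forms, and reduce the remainder by a factor $\lambda^{1/2}\log\lambda$.

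\begin{thm}\label{thm:main}
For $0\le q\le n$, the Hodge Laplacian on $q$-forms on $(\cM,g_{\WP})$ is essentially self-adjoint on $\core$ and has discrete spectrum. The number $N_q(\lambda)$ of its eigenvalues in $[0,\lambda]$ satisfies
\[
N_q(\lambda)=\binom nq\frac{\omega_n}{(2\pi)^n}\Vol_{\WP}(\cM)\,\lambda^{n/2}+\cO\Big(\frac{\lambda^{(n-1)/2}}{\log\lambda}\Big),\qquad\lambda\to\infty,
\]
where $\omega_n$ is the volume of the Euclidean unit $n$-ball.
\end{thm}

\begin{rem}
Our orbifold conventions are as follows. Let $\cT$ be Teichm\"uller space and $\Gamma$ the image of the mapping class group in the isometry group of $\cT$, so that $\cM=\cT/\Gamma$. A form on $\cM$ is a $\Gamma$-invariant complex form on $\cT$, and integrals over $\cM$ are taken over a fundamental domain. The space $\core$ consists of the smooth invariant forms whose support is compact modulo $\Gamma$. For functions this is the core domain of \cite{JMMV}.
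\end{rem}

The cusps limit how far the exponent in the remainder could be lowered.

\begin{thm}\label{thm:lower}
For the scalar Laplacian,
\[
\limsup_{\lambda\to\infty}\ \lambda^{-n/2+2/3}\Big(N_0(\lambda)-\frac{\omega_n}{(2\pi)^n}\Vol_{\WP}(\cM)\lambda^{n/2}\Big)>0 .
\]
\end{thm}

Thus the best exponent for functions lies between $n/2-2/3$ and $n/2-1/2$. We do not determine it. Any exponent below $n/2-1/2$ would be a power saving over B\'erard's bound \cite{Ber}, which to our knowledge is not available even for closed hyperbolic manifolds; see \cite{CG} for recent work in the closed case.

The closest earlier result on forms is due to Gell-Redman and Swoboda \cite{GS}. By constructing the heat kernel, they proved essential self-adjointness and the Weyl law, with remainder $o(\lambda^{n/2})$, on Witt spaces with a cusp edge and no crossings. Their application to moduli spaces covers $\cM_{1,1}$ and $\cM_{0,4}$. Baskin, Gell-Redman and Han \cite{BGH} proved quantum ergodicity for the scalar Laplacian on $\cM$, using the ergodicity theorem of \cite{BMW} and a local Weyl law without a rate. We know of no earlier bound of order $\lambda^{(n-1)/2}$ for the remainder on $\cM$, even for functions.

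We obtain essential self-adjointness from a Hardy inequality with the critical constant $1$. The passage from such an inequality to self-adjointness is the Agmon-type argument of Nenciu and Nenciu \cite{NN} and of Prandi, Rizzi and Seri \cite{PRS}. The difficulty for forms is that the Weitzenb\"ock term is negative and six times as large as the Hardy potential. It is outweighed by the holonomy around the Fenchel-Nielsen twist circles, by the mechanism of the magnetic Hardy inequality of Laptev and Weidl \cite{LW}.

B\'erard's proof does not apply directly to $\cM$. The curvature is unbounded, and a ball in $\cT$ can contain infinitely many points of one orbit. We therefore split the wave issuing from a point according to direction, and follow each piece for as long as the integral of the reciprocal distance to the singular set stays below $\ep\log\lambda$. Letting the propagation time depend on position goes back to Seeley \cite{See} and was developed extensively by Ivrii \cite{Ivr}. Ehrenfest times that depend on the trajectory were used, for a different purpose, by Rivi\`ere \cite{Riv}.

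The geometric input, due to Wolpert and Masur, is collected in \S2. We prove essential self-adjointness in \S3, the Weyl estimate in \S4, and Theorem~\ref{thm:lower} in \S5. Constants $C,c>0$ may depend on $(\gamma,p)$ and may change from line to line.

\section{The geometry of the Weil-Petersson metric near the divisors}
The metric on $\cT$ is K\"ahler, with complex structure $J$, and has negative sectional curvature \cite{W86}. For every $x\in\cT$, the map $\exp_x$ is a diffeomorphism from its open star-shaped domain $\Omega_x\subset T_x\cT$ onto $\cT$ \cite{W87}. We normalize the metric as in \cite{W12}; our theorems do not depend on this choice.

For a simple closed geodesic $\alpha$ with length function $\ell_\alpha$, put
\[
r_\alpha=(2\pi\ell_\alpha)^{1/2},\qquad \nu_\alpha=\nabla r_\alpha/|\nabla r_\alpha|,\qquad e_\alpha=J\nu_\alpha .
\]
Fix a small $r_0\le 1/4$ and call $\alpha$ \emph{short} at $x$ if $r_\alpha(x)<r_0$. Short curves are disjoint, so there are at most $n/2$ of them at each point. We use the following four results of Wolpert, in which all bounds are uniform on $\cT$.

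First, for short $\alpha,\beta$ and any tangent vector $V$,
\begin{gather}
\langle\nabla r_\alpha,\nabla r_\beta\rangle=\delta_{\alpha\beta}+\cO(r_\alpha^3r_\beta^3),\qquad \langle J\nabla r_\alpha,\nabla r_\beta\rangle=0,\label{eq:gram}\\
\nabla_V\nabla r_\alpha=3r_\alpha^{-1}\langle e_\alpha,V\rangle e_\alpha+\cO(r_\alpha^3|V|).\label{eq:hess}
\end{gather}
See \cite[\S3]{W12} and \cite[Theorem 4.7]{W08}. The constants here do not depend on $r_0$.

Second, if $\Pi_\alpha$ is the orthogonal projection of $\Lambda^2T\cT$ onto the span of $\nu_\alpha\wedge e_\alpha$, then the curvature operator is
\begin{equation}\label{eq:curv}
-\sum_{\alpha\ \mathrm{short}}6r_\alpha^{-2}\,\Pi_\alpha+\cO(1).
\end{equation}
This restates \cite[Theorem 15]{W12}. There $\cT$ is covered by the regions on which a pants decomposition has bounded lengths. On such a region the vectors $\nabla\ell_\alpha^{1/2}$ of the pants curves form a complex frame uniformly comparable to a unitary one. The complex line of $\nabla\ell_\alpha^{1/2}$ has curvature $-3/(\pi\ell_\alpha)+\cO(\ell_\alpha)$, and every component of the curvature tensor involving more than one curve is bounded. Together with \eqref{eq:gram}, which holds for all the pants curves, this gives \eqref{eq:curv}.

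Third, by \cite{W17}, the curvature tensor satisfies
\begin{equation}\label{eq:equi}
|\nabla^kR|\le C_k\,(\mathrm{systole})^{-1-k/2},\qquad k\ge0 .
\end{equation}

Fourth, the Fenchel-Nielsen twist field of $\alpha$ is $\frac12J\nabla\ell_\alpha$ \cite{W82}. Hence, for a universal constant $\kappa>0$, the vector field
\begin{equation}\label{eq:twist}
X_\alpha=\kappa\, r_\alpha^3J\nabla r_\alpha
\end{equation}
has a complete flow whose time one map is a Dehn twist about $\alpha$. This flow is Hamiltonian, and it preserves $r_\alpha$ and the volume.

As a substitute for the distance to the singular set we use
\[
\rho=\varrho-\varrho^2,\qquad \varrho=\min\big(r_0,\min_\alpha r_\alpha\big).
\]
If $r_0$ is small, \eqref{eq:gram} shows that $\rho$ is $1$-Lipschitz. It is $\Gamma$-invariant, $0<\rho<1/4$, and \eqref{eq:equi} reads $|\nabla^kR|\le C_k\rho^{-2-k}$. By Mumford's theorem the sets $\{\rho\ge s\}$, $s>0$, are compact in $\cM$. So a geodesic can be continued as long as $\rho$ stays bounded below.

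It follows that if $s\le\rho(x)/2$, the ball $B(x,s)\subset\cT$, rescaled to unit size, has \emph{bounded geometry}. By this we mean that in normal coordinates and a radially parallel frame, the metric, its inverse and the connection are bounded with all derivatives, uniformly in $x$ and $s$.

We also need to control short loops in $\cM$. Set
\begin{gather*}
\cN(x,s)=\#\{h\in\Gamma\setminus\{1\}: d(x,hx)\le s\},\\
\iota(x)=\tfrac14\min\Big(\rho(x),\ \inf_{h\ne1}d(x,hx)\Big).
\end{gather*}

\begin{lem}\label{lem:vol}
For all sufficiently small $s>0$:
\begin{enumerate}
\item[(a)] $cs^4\le\Vol\{\rho<s\}\le Cs^4$. In particular $\rho^{-3}\in L^1(\cM)$.
\item[(b)] $\cN(x,s)\le C$ if $s\le\rho(x)^3$.
\item[(c)] $\int_{\{\rho\ge4s\}}\cN(x,s)\,dV\le Cs^{4/3}$ and $\Vol\{\iota<s\}\le Cs^{4/3}$.
\end{enumerate}
Here volumes and integrals are taken in $\cM$.
\end{lem}

\begin{proof}
We recall the local structure of $\overline\cM$; see \cite{ACG}. Each point has a neighbourhood $\cV/G$. Here $\cV$ is a polydisc times a ball in $\CC^l_z\times\CC_w^{n/2-l}$, with $l\ge 0$, and $G$ is a finite group of biholomorphisms which fix $0$ and preserve $\cV^*=\{z_1\cdots z_l\ne0\}$. A component $\widetilde\cV\subset\cT$ of the preimage of $\cV^*/G$ is the universal cover of $\cV^*$. Its stabilizer in $\Gamma$ consists of the lifts of elements of $G$. By Masur \cite{Mas}, $g_{\WP}$ is comparable on $\cV^*$ to the model metric
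\[
\sum_{j=1}^l(4\,d\rho_j^2+\rho_j^6d\theta_j^2)+|dw|^2,\qquad z_j=\exp(-\rho_j^{-2}+i\theta_j).
\]
The $j$th pinching curve has length comparable to $\rho_j^2$, so $\rho$ is comparable to $\min(1,\rho_1,\dots,\rho_l)$. This gives (a).

We may assume that $G$ acts unitarily on $w$, and acts on $z$ by permuting the coordinates and multiplying them by unit scalars. Indeed, the averaging map $|G|^{-1}\sum_{\bar h\in G}(d\bar h_0)^{-1}\circ\bar h$ linearizes $G$ and preserves each hyperplane $z_j=0$, and a further linear change gives the stated form. These changes multiply each $z_j$ by a nonvanishing holomorphic function, so they alter the model metric by a bounded factor.

Cover $\overline\cM$ by finitely many smaller charts $\cV'\Subset\cV$. Let $x\in\widetilde\cV$ lie over $\cV'$, with $\rho(x)\ge4s$, and suppose that $d(x,hx)\le s$. The model metric dominates a multiple of the Euclidean one. So for small $s$ the geodesic from $x$ to $hx$ stays in $\widetilde\cV$, and $h$ is a lift of some $\bar h\in G$. On this geodesic $\rho\ge3s$, so $\log\rho_j$ varies by $\cO(1)$, and the lifted angle $\theta_j$ varies by $\cO(s\rho_j(x)^{-3})$. Two lifts of $\bar h$ differ by a translation of the angles by an element of $(2\pi\ZZ)^l$. Hence each $\bar h$ has at most
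\[
k(x)=\prod_{j=1}^l\big(1+\lfloor Cs\rho_j(x)^{-3}\rfloor\big)
\]
lifts $h$ with $d(x,hx)\le s$. This proves (b). It also gives
\[
\cN(x,s)\le|G|\,(k(x)-1)+\sum_{\bar h\ne1}1_{Y_{\bar h}}(x),
\]
where $Y_{\bar h}\subset\cV^*$ is the set of points that $\bar h$ moves a model distance at most $Cs$.

Since $\int_0^1\lfloor Cst^{-3}\rfloor t^3dt\le C's^{4/3}$, the integral of $k-1$ is $\cO(s^{4/3})$. For $Y_{\bar h}$ there are three cases.
\begin{itemize}
\item If $\bar h$ acts nontrivially on $w$, then $w$ lies within $\cO(s)$ of a proper complex subspace. So $\Vol Y_{\bar h}=\cO(s^2)$.
\item If $(\bar hz)_i=\zeta z_j$ with $i\neq j$, then for fixed $z_j$ the point $z_i$ lies in a ball of radius $Cs$ for $4d\rho_i^2+\rho_i^6d\theta_i^2$. Such a ball either lies in $\{\rho_i\le C's\}$, or has $\rho_i$-width $\cO(s)$ and $\theta_i$-width $\cO(s\rho_i^{-3})$. So again $\Vol Y_{\bar h}=\cO(s^2)$.
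\item Otherwise $(\bar hz)_j=\zeta z_j$ with $\zeta\ne1$ for some $j$. The displacement is then at least $c\rho_j^3$, so $\rho_j\le Cs^{1/3}$ and $\Vol Y_{\bar h}=\cO(s^{4/3})$.
\end{itemize}
This proves the first bound in (c). The second follows, since $\iota(x)<s$ implies $\rho(x)<16s$ or $\cN(x,4s)\ge1$.
\end{proof}

\section{Essential self-adjointness of the Hodge Laplacian}
Let $\Delta=(d+d^*)^2$ act on forms of all degrees, and put $\cD(u)=\|(d+d^*)u\|^2$.

\begin{thm}\label{thm:esa}
The operator $\Delta$ is essentially self-adjoint on $\core$, and its closure has discrete spectrum.
\end{thm}

\subsection{A Hardy inequality for forms}
For a short curve $\alpha$, define
\[
S_\alpha V=\langle V,\nu_\alpha\rangle e_\alpha-\langle V,e_\alpha\rangle\nu_\alpha .
\]
Endomorphisms of the tangent bundle act on tensors as derivations. On forms, $S_\alpha$ is skew-Hermitian with eigenvalues $0,\pm i$. In the Weitzenb\"ock formula $\Delta=\nabla^*\nabla+\cR$, the term $\cR$ depends linearly on the curvature operator, and $\Pi_\alpha$ contributes $|S_\alpha u|^2$ to $\langle\cR u,u\rangle$; see \cite[Chapter 9]{Pet}. So \eqref{eq:curv} gives
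\begin{equation}\label{eq:weitz}
\langle\cR u,u\rangle\ge-\sum_{\alpha\ \mathrm{short}}6r_\alpha^{-2}|S_\alpha u|^2-C|u|^2 .
\end{equation}
The next lemma compensates for this term.

\begin{lem}\label{lem:circle}
Let $\alpha$ be short at $x$, let $\Phi_t$ be the flow of $X_\alpha$, and let $u$ be a smooth $\Gamma$-invariant form. Then
\[
\int_0^1\Big(|\nabla_{e_\alpha}u|^2-9r_\alpha^{-2}|S_\alpha u|^2+C|u|^2\Big)(\Phi_tx)\,dt\ge0 .
\]
\end{lem}

\begin{proof}
We drop the index $\alpha$; note that $r$ is constant on the orbit. From \eqref{eq:gram}, \eqref{eq:hess} and $\nabla J=0$ we get
\begin{equation}\label{eq:frame}
\nabla_V\nu=\frac3r\langle e,V\rangle e+\cO(r^3|V|),\qquad \nabla_Ve=-\frac3r\langle e,V\rangle\nu+\cO(r^3|V|),
\end{equation}
and also
\[
|X|=\kappa r^3(1+\cO(r^6)),\qquad \nabla X=3\kappa r^2S+\cO(r^6).
\]
The leading terms of \eqref{eq:frame} cancel in $\nabla S$, so $\nabla_XS=\cO(r^6)$. Therefore the Lie derivatives $\mathcal L_Xg_{\WP}$ and $\mathcal L_XS=\nabla_XS-[\nabla X,S]$ are $\cO(r^6)$. It follows that for $0\le t\le1$, pullback by $\Phi_t$ changes $g_{\WP}$ and $S$ at $x$ by $\cO(r^6)$.

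Put $u_t=(\Phi_t^*u)(x)$. This is $1$-periodic in $t$, because $\Phi_1\in\Gamma$. Since $\nabla_Xu=\mathcal L_Xu+(\nabla X)u$,
\[
(\Phi_t^*\nabla_Xu)(x)=\pa_tu_t+3\kappa r^2S(x)u_t+\cO(r^6|u_t|).
\]
We may assume $3\kappa r_0^2\le\pi$. Then $|2\pi k+3\kappa r^2m|\ge3\kappa r^2|m|$ for $k\in\ZZ$ and $m\in\{0,\pm1\}$. Diagonalizing $S(x)$ and expanding in a Fourier series, we find
\[
\|\pa_tu_t+3\kappa r^2S(x)u_t\|_{L^2(0,1)}\ge3\kappa r^2\|S(x)u_t\|_{L^2(0,1)} .
\]
Now divide by $|X|$. With $L^2$ norms along the orbit, this gives $\|\nabla_eu\|\ge3r^{-1}\|Su\|-Cr^3\|u\|$. The lemma follows, since $|Su|\le|u|$.
\end{proof}

\begin{lem}\label{lem:hardy}
There is a constant $C_1$ such that for all $u\in\core$,
\[
\cD(u)\ge\int_\cM(\rho^{-2}-C_1\rho^{-1})|u|^2 .
\]
\end{lem}

\begin{proof}
Choose a smooth function $\vartheta\ge0$ on $[0,\infty)$, supported in $[0,r_0)$, with $\vartheta(r)\le1-r$ on $[0,r_0)$ and equality near $0$. Write $\vartheta_\alpha=\vartheta(r_\alpha)$, so that $\vartheta_\alpha=1+\cO(r_\alpha)$ for short $\alpha$. Sums below run over the short curves at each point.

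By \eqref{eq:gram}, the Gram matrix of the vectors $\nu_\alpha,e_\alpha$ is bounded above by the diagonal matrix with entries $1+Cr_\alpha^6\le(1-r_\alpha)^{-1}$. Hence
\begin{equation}\label{eq:bessel}
|\nabla u|^2\ge\sum_\alpha\vartheta_\alpha\big(|\nabla_{\nu_\alpha}u|^2+|\nabla_{e_\alpha}u|^2\big).
\end{equation}

For the first terms, expanding $|\nabla_{\nu_\alpha}u+r_\alpha^{-1}u|^2\ge0$ gives
\[
|\nabla_{\nu_\alpha}u|^2\ge-r_\alpha^{-1}\nu_\alpha(|u|^2)-r_\alpha^{-2}|u|^2 .
\]
By \eqref{eq:frame}, $\operatorname{div}(\vartheta_\alpha r_\alpha^{-1}\nu_\alpha)=2r_\alpha^{-2}+\cO(r_\alpha^{-1})$. Integrating by parts against the smooth invariant vector field $\sum\vartheta_\alpha r_\alpha^{-1}\nu_\alpha$, we obtain
\[
\int_\cM\sum_\alpha\vartheta_\alpha|\nabla_{\nu_\alpha}u|^2\ge\int_\cM\sum_\alpha(r_\alpha^{-2}-Cr_\alpha^{-1})|u|^2 .
\]

For the second terms, the integral over $\cM$ of the sum over one $\Gamma$-orbit of curves unfolds to the integral of a single term over $\cT/\Gamma_\alpha$, where $\Gamma_\alpha$ is the stabilizer of $\alpha$. The flow of $X_\alpha$ descends to this quotient and preserves $\vartheta_\alpha$ and the volume. So Lemma~\ref{lem:circle} gives
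\[
\int_\cM\sum_\alpha\vartheta_\alpha|\nabla_{e_\alpha}u|^2\ge\int_\cM\sum_\alpha\big(9r_\alpha^{-2}|S_\alpha u|^2-Cr_\alpha^{-1}|u|^2\big).
\]
Combining these two bounds with \eqref{eq:weitz} and \eqref{eq:bessel}, we get
\[
\cD(u)\ge\int_\cM\Big(\sum_\alpha r_\alpha^{-2}-C\rho^{-1}\Big)|u|^2 .
\]
Since $\rho^{-2}=\varrho^{-2}+\cO(\rho^{-1})$, the lemma follows.
\end{proof}

\subsection{Uniqueness of the extension and discreteness}
Let $\mathcal H^1$ be the closure of $\core$ for the norm $(\cD(u)+\|u\|^2)^{1/2}$. This space contains the compactly supported Lipschitz forms, and is preserved by multiplication by bounded Lipschitz functions. Lemma~\ref{lem:hardy} extends to $\mathcal H^1$ by Fatou's lemma, and it implies
\begin{equation}\label{eq:hardy2}
\tfrac12\|\rho^{-1}u\|^2\le\cD(u)+C\|u\|^2,\qquad u\in\mathcal H^1 .
\end{equation}
For a real bounded Lipschitz function $\zeta$ and a smooth form $u$, the Leibniz rule gives
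\begin{equation}\label{eq:ims}
\cD(\zeta u)=\operatorname{Re}\langle\Delta u,\zeta^2u\rangle+\big\||\nabla\zeta|\,u\big\|^2 .
\end{equation}
This is valid if $\zeta$ has compact support, or if $u\in\mathcal H^1$ and $\Delta u\in L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:esa}]
Since $\Delta\ge0$, it suffices to show that any $u\in L^2$ with $(\Delta+C_1^2+1)u=0$ vanishes. Such a $u$ is smooth. Let $\eta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\zeta=\rho e^{-C_1\rho}\eta(\rho/s)$. By Lemma~\ref{lem:hardy} and \eqref{eq:ims},
\[
\int(\rho^{-2}-C_1\rho^{-1}+C_1^2+1)\,\zeta^2|u|^2\le\int|\nabla\zeta|^2|u|^2 .
\]
The weight on the left is positive. On $\{\rho>2s\}$ we have $|\nabla\zeta|^2\le(\rho^{-1}-C_1)^2\zeta^2$, and on $\{\rho\le2s\}$ we have $|\nabla\zeta|\le C$ uniformly in $s$. Hence
\[
\int_{\rho>2s}\rho^2e^{-2C_1\rho}|u|^2\le C\int_{\rho\le2s}|u|^2 .
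\]
Letting $s\to0$ shows that $u=0$.

The closure of $\Delta$ is therefore the Friedrichs extension, with form domain $\mathcal H^1$. By \eqref{eq:hardy2}, elements of the unit ball of $\mathcal H^1$ have $L^2$ norm $\cO(s)$ on $\{\rho<s\}$. On the compact set $\{\rho\ge s\}$ we can use ellipticity and Rellich's theorem. So the inclusion $\mathcal H^1\subset L^2$ is compact, and the spectrum is discrete.
\end{proof}

\section{The remainder in the Weyl estimate}
Put $P=\sqrt\Delta$. Let $\phi_j$ be an orthonormal basis of eigenforms, each of pure degree, with $P\phi_j=\mu_j\phi_j$. For $x\in\cT$ and a unit vector $v$ in $\Lambda_x=\Lambda^*T_x^*\cT\otimes\CC$, define the measure
\[
\sigma=\sigma_{x,v}=\sum_j|\langle v,\phi_j(x)\rangle|^2\delta_{\mu_j} .
\]
Write $c_n=\omega_n/(2\pi)^n$. We prove the following local form of the Weyl law.

\begin{thm}\label{thm:local}
As $\mu\to\infty$,
\[
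\int_\cM\ \sup_{|v|=1}\big|\sigma_{x,v}([0,\mu])-c_n\mu^n\big|\,dV(x)=\cO\Big(\frac{\mu^{n-1}}{\log\mu}\Big).
\]
\end{thm}

The asymptotic formula in Theorem~\ref{thm:main} follows on taking $\mu=\sqrt\lambda$ and summing over an orthonormal basis of $q$-covectors $v$.

\subsection{Polar coordinates}
Fix $x\in\cT$. Write points of $T_x\cT\cong\RR^n$ as $y=r\omega$, with $\omega$ in the unit sphere $\Sph$. Define
\[
I(r\omega)=\int_0^r\frac{dt}{\rho(\exp_xt\omega)}\quad\text{on }\Omega_x,\qquad I=\infty\quad\text{off }\Omega_x .
\]
Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:rhoI}
e^{-I(y)}\le\rho(\exp_xy)/\rho(x)\le e^{I(y)} .
\end{equation}
In particular, the integral defining $I$ diverges at the end of a geodesic that cannot be continued.

Let $\Theta$ be the Jacobian of $\exp_x$. The curvature is negative, so $\Theta\ge1$. For $f:\Omega_x\to\Lambda_x$, let $\tilde f$ be the form on $\cT$ whose value at $\exp_xy$ is the radial parallel transport of $\Theta(y)^{-1/2}f(y)$. The map $f\mapsto\tilde f$ is unitary on $L^2$. It conjugates $\Delta$ to an operator
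\[
L=\Delta_0+Q,
\]
where $\Delta_0=P_0^2$ is the nonnegative Euclidean Laplacian.

For compactly supported $f$, set $Wf=\sum_{h\in\Gamma}h^*\tilde f$. This is a form on $\cM$, and $\Delta Wf=WLf$. By Cauchy-Schwarz,
\begin{equation}\label{eq:W}
\|Wf\|^2\le\|f\|^2\,\sup_{z\in\cT}\#\{h\in\Gamma: hz\in\exp_x(\supp f)\},
\end{equation}
and $\|Wf\|=\|f\|$ if $f$ is supported in $\{r<2\iota(x)\}$.

\begin{lem}\label{lem:polar}
There are constants $C,C_0$, independent of $x$, with the following properties.
\begin{enumerate}
\item[(a)] $|d\exp_x|\le Ce^{C_0I}$ on $\Omega_x$, and $e^{-C_0I}$ is Lipschitz on $T_x\cT$ with constant $C/\rho(x)$.
\item[(b)] $Q$ involves only derivatives in $\omega$, and pointwise
\[
|Qf|\le C\rho(x)^{-2}e^{C_0I}\sum_{k\le2}|\nabla_\omega^kf| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The statements are unchanged if distances and $\rho$ are multiplied by the same constant, so assume $\rho(x)=1$. Call a quantity \emph{tame} if it is bounded by $Ce^{CI}$. By \eqref{eq:rhoI} and \eqref{eq:equi}, the functions $\rho^{\pm1}$ and all the tensors $\nabla^kR$ are tame. So is $r$, because $I\ge\log(1+r)$.

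In a radially parallel orthonormal frame, the coframe is $\omega\,dr+A$ and the connection matrix is $B$. Here $A$ and $B$ are $r$-dependent one-forms on $\Sph$, with values in $\RR^n$ and $\mathfrak{so}(n)$, which vanish at $r=0$. Cartan's structure equations give
\begin{equation}\label{eq:cartan}
\pa_rA=d\omega+B\omega,\qquad\pa_rB=R(\omega,A).
\end{equation}
For a solution of the homogeneous system, the logarithmic derivative of $|A|/\rho+|B|$ is at most $C/\rho$. The propagator of \eqref{eq:cartan} is therefore tame, and hence so are $A$ and $B$.

An $\omega$-derivative of the frame components of $\nabla^kR$ is a contraction of $\nabla^{k+1}R$ with $A$ plus a contraction of $\nabla^kR$ with $B$. So the $\omega$-derivatives of $(A,B)$ of order $k$ solve the same linear system, with a source that is polynomial in derivatives of $(A,B)$ of lower order and in covariant derivatives of $R$. By induction they are all tame.

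From \eqref{eq:cartan} we now see, in turn, that $\pa_rA$, $r^{-1}A$, $r^{-1}\pa_rB$, $r^{-2}B$ and $\pa_r^2B$ are tame together with all their $\omega$-derivatives. Write the metric as $dr^2+r^2g_r$, where $g_r=|A/r|^2$ and $g_0$ is the round metric. Since $A/r-d\omega=\int_0^1B(sr)\omega\,ds$, the quantities
\[
r^{j-2}\pa_r^j(g_r-g_0),\qquad j=0,1,2,
\]
are tame with all their $\omega$-derivatives. Rauch's theorem gives $g_r\ge g_0$. So the same holds with $g_r-g_0$ replaced by $g_r^{-1}-g_0^{-1}$ or by $\Theta^{\pm1/2}-1$.

Let $\Delta_{g_r,B}$ be the connection Laplacian on $\Sph$ for the metric $g_r$ and the connection $d+B$. Then
\[
Q=\frac1{r^2}\Big(\Theta^{1/2}\Delta_{g_r,B}\,\Theta^{-1/2}-\Delta_{g_0,0}\Big)+\frac{\big(\pa_r^2+\frac{n-1}r\pa_r\big)(\Theta^{1/2})}{\Theta^{1/2}}+\cR ,
\]
which proves (b).

The bound on $d\exp_x$ is the tameness of $A/r$. It shows that $I(y)=|y|\int_0^1\rho(\exp_xsy)^{-1}ds$ has tame gradient. Thus $e^{-C_0I}$ has bounded gradient on $\Omega_x$ if $C_0$ is large. Finally, $I$ is continuous on $\Omega_x$, increases along rays, and diverges where a ray leaves $\Omega_x$. So $e^{-C_0I}\to0$ at $\pa\Omega_x$, and (a) follows.
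\end{proof}

\subsection{Short times}
Fix even Schwartz functions $\chi,\chi_+$ whose Fourier transforms are supported in $[-1,1]$, with $\hat\chi=1$ on $[-\frac12,\frac12]$ and $\chi_+\ge1_{[-1,1]}$. Put
\[
K(s)=1_{(-\infty,0]}(s)-\int_s^\infty\chi .
\]
This function is bounded and rapidly decreasing, $\int K=0$, and $\hat K(t)=(\hat\chi(t)-1)/(it)$.

Fix also $\psi\in\mathcal C_0^\infty((1,2))$ with $\psi\ge0$ and $\int\psi=1$. For $\mu\geq 1$ define
\[
b=\mu^{-1/4},\qquad\varphi(r)=b^{-1}\psi(r/b)e^{i\mu r},\qquad F(s)=\hat\varphi(s)+\hat\varphi(-s),
\]
and let $f=r^{-(n-1)/2}\varphi(r)\,v$, a thin spherical wave about $x$. When $\iota(x)>0$, let $\delta_v$ be the point mass at $x$ with value $v$. Thus $F(P)\delta_v=\sum_jF(\mu_j)\langle v,\phi_j(x)\rangle\phi_j$.

\begin{lem}\label{lem:short}
The following hold uniformly in $x$, $v$ and $0<\tau\le\iota(x)$.
\begin{enumerate}
\item[(a)] $\sigma([s,s+\tau^{-1}])\le C\tau^{-1}(s+\tau^{-1})^{n-1}$ for $s\ge0$.
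\item[(b)] If $\mu\tau\ge1$, then
\[
\sigma([0,\mu])=c_n\mu^n+\int K(\tau(s-\mu))\,d\sigma(s)+\cO(\mu^{n-2}\tau^{-2}).
\]
In particular $\sigma([0,\mu])=c_n\mu^n+\cO(\mu^{n-1}\tau^{-1})$.
\item[(c)] If $2b\le\iota(x)$, then with $d_n=(2\pi)^{(n-1)/2}e^{i(n-1)\pi/4}$,
\[
\big\|Wf-d_n\mu^{-(n-1)/2}F(P)\delta_v\big\|\le C\mu^{-1/4}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use Hadamard's construction; cf.\ \cite[\S17.4]{Hor}. In (c) take $\tau=2b$. Rescale the metric so that $\tau=1$. The ball $B(x,2)$ then has bounded geometry and embeds in $\cM$. In particular $|u(x)|\le C\|(1+\Delta)^nu\|$.

Let $D=-(2s)^{-1}\pa_s$. Let $E_k(t)$ be the radial distribution on $\RR^n$ whose Fourier transform is $D^k\cos(ts)$ at $s=|\xi|$. It is supported in $\{r\le|t|\}$. For $k\ge1$ it has zero Cauchy data at $t=0$, and
\[
(\pa_t^2+\Delta_0)E_k=kE_{k-1},\qquad\nabla E_k=-\tfrac12yE_{k-1}.
\]
Set $U_0=v$ and $U_k(y)=-\int_0^1s^{k-1}(LU_{k-1})(sy)\,ds$, so that $(k+r\pa_r)U_k=-LU_{k-1}$. The $U_k$ are uniformly bounded with all derivatives on $\{r<2\}$. Since $Q$ commutes with radial functions,
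\[
(\pa_t^2+L)\sum_{k=0}^{N}U_kE_k=(LU_N)E_N .
\]
Take $N=3n$. Then $E_N(t)$ is bounded in $H^{2n}$ for $|t|\le1$. Pairing with each $\phi_j$ and using Duhamel's formula, we get
\[
\cos(tP)\delta_v=W\sum_{k=0}^NU_kE_k(t)+Z(t),\qquad\|(1+\Delta)^nZ(t)\|\le C|t|,\quad|t|\le1 .
\]
Hence, if $H$ is an even Schwartz function with $\supp\hat H\subset[-1,1]$,
\begin{equation}\label{eq:had}
H(P)\delta_v=W\sum_{k=0}^NU_k\,(D^kH)(P_0)\delta_0+Z_H,\quad\|(1+\Delta)^nZ_H\|\le C\|t\hat H\|_{L^1}.
\end{equation}
Evaluating at $x$ and pairing with $v$ gives
\begin{equation}\label{eq:had2}
\Big|\int H\,d\sigma-(2\pi)^{-n}\!\int H(|\xi|)\,d\xi\Big|\le C\sum_{k=1}^N\int|D^kH(|\xi|)|\,d\xi+C\|t\hat H\|_{L^1}.
\end{equation}
Because $H$ is even, for $k\ge1$ and $s\ge0$ we also have
\begin{equation}\label{eq:Dk}
|D^kH(s)|\le\frac C{1+s}\ \max_{1\le j\le2k}\ \sup_{|s'-s|\le1}|H^{(j)}(s')| .
\end{equation}

For (a), apply \eqref{eq:had2} to $H=\chi_+(\cdot-s)+\chi_+(\cdot+s)$.

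For (b), take $H=1_{[-\mu,\mu]}*\chi$. Then $\|t\hat H\|_{L^1}\le C$ and $H'(s)=\chi(s+\mu)-\chi(s-\mu)$. By \eqref{eq:Dk}, the right side of \eqref{eq:had2} is $\cO(\mu^{n-2})$. For $s\ge0$,
\[
1_{[0,\mu]}(s)=H(s)+K(s-\mu)-K(s+\mu).
\]
Since $\int K=0$, this shows that $(2\pi)^{-n}\int H(|\xi|)\,d\xi=c_n\mu^n+\cO(\mu^{n-2})$. By (a), $\int K(s+\mu)\,d\sigma=\cO(1)$ and $\int K(s-\mu)\,d\sigma=\cO(\mu^{n-1})$. This proves (b).

For (c), the rescaling replaces $b$ by $1/2$ and $\mu$ by $2b\mu$, and multiplies the norm to be estimated by $(2b)^{1/2}$. Since $b^{-1/2}(b\mu)^{-1/2}=\mu^{-1/4}$, it suffices to prove the bound $C\mu^{-1/2}$ when $b=1/2$ and $\mu\ge1$ is arbitrary.

Apply \eqref{eq:had} to $H=F$ and multiply by $\mu^{-(n-1)/2}$. The term $Z_F$ contributes $\cO(\mu^{-1/2})$, as $n\ge2$. By \eqref{eq:Dk} and Plancherel's theorem, the terms with $k\ge1$ contribute $\cO(\mu^{-1})$. It remains to compare $\hat f(\xi)$ with $d_n\mu^{-(n-1)/2}F(|\xi|)v$ in $L^2(\RR^n)$.

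On $\{|\xi|\le\mu/2\}$ both have norm $\cO(\mu^{-1})$; for $\hat f$ this follows from $\|(\Delta_0-\mu^2)f\|\le C\mu$. For $s=|\xi|\ge\mu/2$, the asymptotics of the Bessel function give
\begin{align*}
s^{(n-1)/2}\hat f(\xi)&=(2\pi)^{n/2}\int\varphi(r)\sqrt{rs}\,J_{n/2-1}(rs)\,dr\ v\\
&=\big(d_n\hat\varphi(s)+\overline{d_n}\,\hat\varphi(-s)+\cO(s^{-1})\big)v .
\end{align*}
Since $\hat\varphi(s)=\hat\psi((s-\mu)/2)$, this differs from $d_n(s/\mu)^{(n-1)/2}F(s)v$ by $\cO(\mu^{-1/2})$ in $L^2([\mu/2,\infty),ds)$. This proves (c).
\end{proof}

\subsection{Logarithmic times}
Let $0<\ep\le1/100$, and put
\[
T_0=\ep\log\mu,\qquad T_k=2^{-k}T_0 .
\]
Define the sets of good directions at $x$, and the measures of their complements, by
\[
G_{-1}=\emptyset,\qquad G_k=\{\omega\in\Sph: I(2T_k\omega)\le T_0\},\qquad m_k(x)=|\Sph\setminus G_{k-1}| .
\]

\begin{lem}\label{lem:bad}
We have $\int_\cM m_k\,dV\le C8^{-k}$ for all $k\ge0$, uniformly in $\mu>1$.
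\end{lem}

\begin{proof}
The case $k=0$ is clear. Let $k\ge1$ and $T=2T_{k-1}$. If $\omega\notin G_{k-1}$, H\"older's inequality gives
\[
T_0^3\le T^2\int\rho(\exp_xt\omega)^{-3}\,dt ,
\]
where the integral is over the part of $[0,T]$ on which the geodesic exists. Integrate over the unit tangent bundle of $\cM$. The geodesic flow is injective and preserves Liouville measure where it is defined. Hence $\int m_k\,dV\le C(T/T_0)^3\int\rho^{-3}dV$, and the last integral is finite by Lemma~\ref{lem:vol}(a).
\end{proof}

\begin{lem}\label{lem:long}
If $\ep$ is small enough, then for all large $\mu$, all $x$ with $\iota(x)\ge\mu^{-\ep}$ and all unit $v\in\Lambda_x$,
\[
\big|\sigma([0,\mu])-c_n\mu^n\big|\le C\mu^{n-1}\Big(\frac1{T_0}\sum_{j\ge0}(j+1)2^jm_j(x)^{1/2}+\mu^{-1/30}\Big).
\]
\end{lem}

\begin{proof}
We write $X\lessapprox Y$ if $X\le\mu^{C\ep}Y$ for all $\mu\ge\mu_0(\ep)$, where $C$ does not depend on $\ep$, and neither $C$ nor $\mu_0$ depends on $x$ or $v$. Let $k_*$ be the first index with $T_{k_*}\le\mu^{-\ep}$, and put $\tau=T_{k_*}$. For large $\mu$ we have $k_*=\cO(\log\mu)$ and
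\[
4b\le\tfrac12\mu^{-\ep}\le\tau\le\iota(x).
\]
Also $G_{k_*}=\Sph$, since $I\le1$ on $\{r\le\rho(x)/2\}$.

\medskip
\emph{Step 1: counting translates.} Let $\Sigma=\{y:I(y)\le T_0+1\}$. Since $\rho<1$, this set lies in the ball of radius $T_0+1$. By \eqref{eq:rhoI}, $\rho\ge\mu^{-2\ep}$ on $\exp_x\Sigma$. By Lemma~\ref{lem:polar}(a) there is $C_2$, independent of $\ep$, such that for large $\mu$, the conditions $y\in\Sigma$ and $|y'-y|\le\mu^{-C_2\ep}$ imply
\begin{equation}\label{eq:stable}
I(y')\le I(y)+1,\qquad d(\exp_xy,\exp_xy')\le\mu^{-6\ep}.
\end{equation}
Cover $\Sigma$ by $\lessapprox1$ cubes of diameter $\mu^{-C_2\ep}$, and fix $z\in\cT$. By \eqref{eq:stable} and Lemma~\ref{lem:vol}(b), for each cube there are only $\cO(1)$ elements $h\in\Gamma$ with $\exp_x^{-1}(hz)$ in both the cube and $\Sigma$. Hence
\begin{equation}\label{eq:mult}
\sup_{z\in\cT}\#\{h\in\Gamma:hz\in\exp_x\Sigma\}\lessapprox1 .
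\end{equation}

\medskip
\emph{Step 2: a partition of the directions.} For $0\le k\le k_*$, mollify the indicator function of a neighbourhood of $G_k$, at the scale $\mu^{-C_2\ep}/(10T_0)$. This gives smooth functions $\tilde a_k:\Sph\to[0,1]$ with $\tilde a_k=1$ on $G_k$ and $\|\tilde a_k\|_{C^2}\lessapprox1$. By \eqref{eq:stable}, $2T_k\omega\in\Sigma$ for $\omega\in\supp\tilde a_k$. Put $a_k=\tilde a_k\prod_{i<k}(1-\tilde a_i)$. Then
\[
\sum_{k=0}^{k_*}a_k=1,\qquad\|a_k\|_{C^2}\lessapprox1,\qquad\int_\Sph a_k^2\le m_k(x).
\]

\medskip
\emph{Step 3: propagation.} For $0\le t\le T_k$ define
\[
f_k(t)=a_k(\omega)\,r^{-(n-1)/2}\varphi(r-t)\,v,\qquad w_k(t)=Wf_k(t)\in\core .
\]
The function $f_k(t)$ is supported in $\Sigma\cap\{t+b<r<t+2b\}$, and
\[
(\pa_t^2+\Delta_0)f_k=r^{-2}\Big(\Delta_{\Sph}a_k+\tfrac{(n-1)(n-3)}4a_k\Big)r^{-(n-1)/2}\varphi(r-t)\,v .
\]
Since $\|\varphi\|_{L^2}=Cb^{-1/2}$, Lemma~\ref{lem:polar}(b), \eqref{eq:W} and \eqref{eq:mult} give
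\begin{gather*}
\|(\pa_t^2+\Delta)w_k\|\lessapprox b^{-5/2},\\
\|(\pa_t+i\mu)w_k\|\lessapprox b^{-3/2},\qquad\|(\pa_t^2+\mu^2)w_k\|\lessapprox\mu b^{-3/2}.
\end{gather*}
It follows that $\|(P-\mu)w_k\|\le\mu^{-1}\|(\Delta-\mu^2)w_k\|\lessapprox b^{-3/2}$. So $u_k=(\pa_t-iP)w_k$ satisfies
\[
\|u_k+2i\mu w_k\|\lessapprox b^{-3/2},\qquad\|(\pa_t+iP)u_k\|\lessapprox b^{-5/2}.
\]
Applying Duhamel's formula to $u_k$ and dividing by $\mu$, we obtain
\begin{equation}\label{eq:prop}
\|w_k(t)-e^{-itP}w_k(0)\|\lessapprox\mu^{-1}b^{-5/2},\qquad0\le t\le T_k .
\end{equation}

\medskip
\emph{Step 4: the returning waves are small.} Define finite complex measures by
\[
\sigma_{kl}=\sum_j\langle w_k(0),\phi_j\rangle\overline{\langle w_l(0),\phi_j\rangle}\,\delta_{\mu_j},\qquad\text{so that}\quad\hat\sigma_{kl}(t)=\langle e^{-itP}w_k(0),w_l(0)\rangle .
\]
By unfolding,
\[
\langle w_k(t),w_l(0)\rangle=\sum_{h\in\Gamma}\int_{B(x,2b)}\big\langle h^*\tilde f_k(t),\tilde f_l(0)\big\rangle\,dV .
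\]
For $t\ge b$ the term $h=1$ vanishes, because the supports are disjoint. If $h\ne1$ and $z\in B(x,2b)$, then $d(x,hz)\ge4\iota(x)-2b\ge\mu^{-\ep}$. Since $\Theta\ge1$ and $\|\varphi\|_{L^1}=1$, it follows that
\[
\int_0^{T_k}|\tilde f_k(t)(hz)|\,dt\le\mu^{\ep(n-1)/2}.
\]
This integral vanishes unless $hz\in\exp_x\Sigma$. Moreover $\|\tilde f_l(0)\|_{L^1}\le Cb^{(n-1)/2}\le Cb^{1/2}$ and $\|w_l(0)\|\le Cb^{-1/2}$. So \eqref{eq:mult} and \eqref{eq:prop} give
\[
\int_b^{T_k}|\hat\sigma_{kl}(t)|\,dt\lessapprox b^{1/2}+\mu^{-1}b^{-3}\le2\mu^{-1/8}.
\]
Note that $\hat\sigma_{kl}(-t)=\overline{\hat\sigma_{lk}(t)}$. We can therefore fix $\ep$ so small that, for large $\mu$,
\begin{equation}\label{eq:return}
\int_{b\le|t|\le\min(T_k,T_l)}|\hat\sigma_{kl}(t)|\,dt\le\mu^{-1/10}.
\end{equation}

\medskip
\emph{Step 5: the Tauberian argument.} Fix $k,l\le k_*$, and put $j=\max(k,l)$ and $T=T_j$. The measure $\sigma_{kk}$ is positive, with total mass $\|w_k(0)\|^2\le Cb^{-1}m_k$. By \eqref{eq:return}, for every real $s$,
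\begin{align*}
\sigma_{kk}([s,s+T^{-1}])&\le\int\chi_+(T(s'-s))\,d\sigma_{kk}(s')\\
&\le\frac CT\int_{-T}^T|\hat\sigma_{kk}(t)|\,dt\le\frac CT\big(m_k+\mu^{-1/10}\big).
\end{align*}
The same holds with $l$ in place of $k$. By Cauchy-Schwarz and the rapid decay of $K$,
\[
\Big|\int K(T(s-\mu))\,d\sigma_{kl}\Big|\le\frac CT\big(m_j^{1/2}+\mu^{-1/20}\big).
\]
The function $K(\tau\,\cdot)-K(T\,\cdot)$ is continuous. Its Fourier transform is $(\hat\chi(t/\tau)-\hat\chi(t/T))/(it)$, which is $\cO(\tau^{-1})$ and supported in $\{\tau/2\le|t|\le T\}$. So by \eqref{eq:return}, replacing $K(T(s-\mu))$ by $K(\tau(s-\mu))$ costs $\cO(\tau^{-1}\mu^{-1/10})$. Put $\sigma'=\sum_{k,l}\sigma_{kl}$. Summing over $k$ and $l$, we find
\begin{equation}\label{eq:sum}
\Big|\int K(\tau(s-\mu))\,d\sigma'\Big|\le\frac C{T_0}\sum_j(j+1)2^jm_j^{1/2}+C\mu^{-1/30}.
\end{equation}

It remains to pass from $\sigma'$ to $\sigma$. Since $\sum_kw_k(0)=Wf$, the measure $\sigma'$ is the spectral measure of $Wf$. The spectral measure of $F(P)\delta_v$ is $|F|^2\sigma$. By Lemma~\ref{lem:short}(c), the total variation of $\sigma'-|d_n|^2\mu^{1-n}|F|^2\sigma$ is at most $Cb^{-1/2}\mu^{-1/4}=C\mu^{-1/8}$.

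Next, $F(s)=\hat\psi(b(s-\mu))+\hat\psi(-b(s+\mu))$. Hence $|1-|F(s)|^2|\le Cb|s-\mu|+C(b\mu)^{-1}$ for $s\ge0$. By Lemma~\ref{lem:short}(a),
\[
\int|K(\tau(s-\mu))|\,\big|1-|F(s)|^2\big|\,d\sigma\le C\mu^{n-1}b\,\tau^{-2}\le C\mu^{n-1-1/8}.
\]
Thus \eqref{eq:sum} also holds with $\mu^{1-n}\sigma$ in place of $\sigma'$. The lemma now follows from Lemma~\ref{lem:short}(b).
\end{proof}

\subsection{Integration over the moduli space}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\ep$ as in Lemma~\ref{lem:long}. We divide $\cM$ into three regions.

On $\{\iota\ge\mu^{-\ep}\}$ we use Lemma~\ref{lem:long}. Lemma~\ref{lem:bad} gives $\int m_j^{1/2}dV\le C8^{-j/2}$, and $\sum_j(j+1)2^j8^{-j/2}$ converges. So this region contributes $\cO(\mu^{n-1}/\log\mu)$.

On $\{\mu^{-1}\le\iota<\mu^{-\ep}\}$ we use Lemma~\ref{lem:short}(b) with $\tau=\iota(x)$. By Lemma~\ref{lem:vol}(c), $\int_{\{\iota<s\}}\iota^{-1}dV\le Cs^{1/3}$. So this region contributes $\cO(\mu^{n-1-\ep/3})$.

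The region $\{\iota<\mu^{-1}\}$ has volume $\cO(\mu^{-4/3})$. With $\cE(x)=\sum_{\mu_j\le\mu}|\phi_j(x)|^2$, it is therefore enough to show that
\begin{equation}\label{eq:thin}
\int_{\{\iota<1/\mu\}}\cE\,dV\le C\mu^{n-4/3}.
\end{equation}
Put $s=1/(20\mu)$, and suppose first that $\rho(x)\ge4s$. The ball $B=B(x,s/2)\subset\cT$ has bounded geometry after rescaling, and it covers its image in $\cM$ at most $1+\cN(x,s)$ times. If $u$ is in the span of the $\phi_j$ with $\mu_j\le\mu$, interior elliptic estimates give
\[
|u(x)|^2\le Cs^{-n}\sum_{k=0}^n\|(s^2\Delta)^ku\|^2_{L^2(B)}\le C\mu^n(1+\cN(x,s))\|u\|^2 .
\]
Hence $\cE(x)\le C\mu^n(1+\cN(x,s))$. By Lemma~\ref{lem:vol}(c), the part of the integral \eqref{eq:thin} over $\{\rho\ge4s\}$ is $\cO(\mu^{n-4/3})$.

For the remaining part, let $\zeta$ be a function of $\rho$ with $\zeta=1$ for $\rho\le4s$, $\zeta=0$ for $\rho\ge8s$, and $|\nabla\zeta|\le1/(4s)$. If $\mu_j\le\mu$, then \eqref{eq:hardy2} and \eqref{eq:ims} give
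\[
\Big(\frac1{128s^2}-\mu^2-C\Big)\|\zeta\phi_j\|^2\le\frac1{16s^2}\int_{\{4s\le\rho\le8s\}}|\phi_j|^2 .
\]
For large $\mu$ the bracket is at least $\mu^2$. Summing over $j$, we get
\[
\int_{\{\rho<4s\}}\cE\,dV\le25\int_{\{4s\le\rho\le8s\}}\cE\,dV .
\]
The set on the right lies in $\{\iota<1/\mu,\ \rho\ge4s\}$, which we have just treated. This proves \eqref{eq:thin}, and with it Theorems~\ref{thm:local} and~\ref{thm:main}.
\end{proof}

\section{A lower bound for the remainder}
We show that the Dehn twists contribute at least $ct^{-n/2+2/3}$ to the scalar heat trace. For a cusp edge without crossings, a full expansion of the heat trace is given in \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p_t$ be the scalar heat kernel of $\cM$, and let $t$ be small. Suppose that $\iota(x)>0$ and $\rho(x)\ge4\sqrt t$. Let $p_t^B$ be the Dirichlet heat kernel of $B=B(x,\rho(x)/2)\subset\cT$. The heat semigroup of the Friedrichs extension preserves positivity. Lifting to $\cT$ and applying the maximum principle on $B$, we get
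\[
p_t(x,x)\ge\sum_{h\in\Gamma:\ hx\in B}p_t^B(x,hx).
\]
The ball $B$ has bounded geometry after rescaling. So the Minakshisundaram-Pleijel expansion gives, uniformly for $|y|\le\rho(x)/4$,
\[
(4\pi t)^{n/2}p_t^B(x,\exp_xy)=e^{-|y|^2/4t}\,\Theta(y)^{-1/2}+\cO(t\rho(x)^{-2}),
\]
and $\Theta\le C$ there.

By \eqref{eq:twist}, if $\rho(x)$ is small then the Dehn twist about the shortest curve moves $x$ a distance at most $C\rho(x)^3$. This is at most $\sqrt t$ when $\rho(x)<c_1t^{1/6}$, for a suitable $c_1>0$. Keeping only the identity and, in that case, this twist, we obtain
\[
(4\pi t)^{n/2}p_t(x,x)\ge1+c\,1_{\{\rho<c_1t^{1/6}\}}(x)-Ct\rho(x)^{-2}.
\]
After increasing $C$, this also holds when $\rho(x)<4\sqrt t$, because the right side is then negative. Integrating and using Lemma~\ref{lem:vol}(a), we find
\[
(4\pi t)^{n/2}\int_\cM p_t(x,x)\,dV\ge\Vol_{\WP}(\cM)+c\,t^{2/3}-Ct .
\]
On the other hand, $\int_\cM p_t(x,x)\,dV=t\int_0^\infty e^{-t\lambda}N_0(\lambda)\,d\lambda$. If the limit superior in Theorem~\ref{thm:lower} were not positive, the left side of the last display would be at most $\Vol_{\WP}(\cM)+o(t^{2/3})$ as $t\to0$. This is a contradiction.
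\end{proof}

\begin{thebibliography}{JMMV}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Vol.\ II}, Springer, 2011.

\bibitem[BGH]{BGH} D. Baskin, J. Gell-Redman and X. Han, \emph{Riemann moduli spaces are quantum ergodic}, arXiv:1908.06949.

\bibitem[B\'e]{Ber} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem[BMW]{BMW} K. Burns, H. Masur and A. Wilkinson, \emph{The Weil-Petersson geodesic flow is ergodic}, Ann. of Math. 175 (2012), 835--908.

\bibitem[CG]{CG} Y. Canzani and J. Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent. Math. 232 (2023); arXiv:2010.03969.

\bibitem[GS]{GS} J. Gell-Redman and J. Swoboda, \emph{Spectral and Hodge theory of ``Witt'' incomplete cusp edge spaces}, Comment. Math. Helv. 94 (2019), 701--765.

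\bibitem[H\"o]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[Iv]{Ivr} V. Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, 1998.

\bibitem[JMMV]{JMMV} L. Ji, R. Mazzeo, W. M\"uller and A. Vasy, \emph{Spectral theory for the Weil-Petersson Laplacian on the Riemann moduli space}, Comment. Math. Helv. 89 (2014), 867--894.

\bibitem[LW]{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem[Ma]{Mas} H. Masur, \emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976), 623--635.

\bibitem[NN]{NN} G. Nenciu and I. Nenciu, \emph{On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\RR^n$}, Ann. Henri Poincar\'e 10 (2009), 377--394.

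\bibitem[Pe]{Pet} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

\bibitem[PRS]{PRS} D. Prandi, L. Rizzi and M. Seri, \emph{Quantum confinement on non-complete Riemannian manifolds}, J. Spectr. Theory 8 (2018), 1221--1280.

\bibitem[Ri]{Riv} G. Rivi\`ere, \emph{Entropy of semiclassical measures in dimension 2}, Duke Math. J. 155 (2010), 271--335.

\bibitem[Se]{See} R. Seeley, \emph{A sharp asymptotic remainder estimate for the eigenvalues of the Laplacian in a domain of $\RR^3$}, Adv. Math. 29 (1978), 244--269.

\bibitem[W1]{W82} S. Wolpert, \emph{The Fenchel-Nielsen deformation}, Ann. of Math. 115 (1982), 501--528.

\bibitem[W2]{W86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\bibitem[W3]{W87} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. 25 (1987), 275--296.

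\bibitem[W4]{W08} S. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008), 277--334; arXiv:math/0701556.

\bibitem[W5]{W12} S. Wolpert, \emph{Geodesic-length functions and the Weil-Petersson curvature tensor}, J. Differential Geom. 91 (2012), 321--359; arXiv:1008.2293.

\bibitem[W6]{W17} S. Wolpert, \emph{Equiboundedness of the Weil-Petersson metric}, Trans. Amer. Math. Soc. 369 (2017), 5871--5887; arXiv:1503.00768.

\end{thebibliography}

\end{document}
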